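\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\baire}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ed}{\mathrel{\#}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pr}{\operatorname{pr}}

\title{Invariant Uniformization of Sets with $\sigma$-Compact Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We answer a question of Kechris and Wolman. Let $E$ be an analytic equivalence relation and $P$ an $E$-invariant Borel set with nonempty $\sigma$-compact sections. Using Thornton's method of effectivization, we show that if $E$ is $\Sigma^1_1$, $P$ is $\Delta^1_1$, and $P$ has an invariant Borel uniformization, then it has an invariant $\Delta^1_1$ uniformization. So the uniformizable Borel pairs $(E,P)$ form a $\Pi^1_1$-complete set. We also effectivize invariant decompositions of $P$ into sets with compact sections. We then prove a dichotomy: the only obstruction to invariant uniformization is the problem of choosing an eventually different sequence in a product of finite sets. One obstruction suffices when the sections are countable, but for $\sigma$-compact sections we show that the least size of a basis of obstructions is the dominating number $\mathfrak d$.
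\end{abstract}

\section{Introduction}

Projective complexity is a useful test for whether a problem in Borel combinatorics can have a structure theory. Dichotomy theorems usually come with a $\mathbf\Pi^1_1$ upper bound, while a $\mathbf\Sigma^1_2$-completeness theorem like the one in \cite{TV} rules them out. Kechris and Wolman \cite{KW} applied this test to invariant uniformization. Classically, a Borel set $P\subseteq X\times Y$ with nonempty sections has a Borel uniformization if its sections are countable, if they are $\sigma$-compact, or if they are large in the sense of measure or category. Suppose that $P_x$ depends only on the class of $x$ in a Borel equivalence relation $E$, and that we want a uniformizing function with the same property. Kechris and Wolman showed that, in each of the three cases, this is possible for all $P$ exactly when $E$ is smooth.

Deciding whether a particular pair $(E,P)$ can be uniformized is more delicate. For countable sections, a dichotomy of Miller, reproved in \cite{KW}, gives a single canonical obstruction, and the problem is $\mathbf\Pi^1_1$. For large sections, Kechris and Wolman proved that the problem is $\mathbf\Sigma^1_2$-complete. They asked whether the remaining case, that of $\sigma$-compact sections, has a dichotomy or an anti-dichotomy. As far as we know, this question has remained open. We show that there is a dichotomy, even for analytic $E$, and we determine how many obstructions it needs. Note that $\sigma$-compact sections cannot be replaced by closed sections in Baire space, since there the problem is $\mathbf\Sigma^1_2$-complete already when $E$ is equality \cite{AK}.

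Our main tool comes from Thornton \cite{Th}. He observed that if a Gandy--Harrington condition forces the generic real into a Borel set with an independence property, then the condition has that property itself. Consequently Borel covers by independent sets can be traded for $\Delta^1_1$ covers. Uniformization does not look like such a covering problem, since it asks for a real number in each section. The link is compactness. Write each $P_x$ as a union of compact sets $K_m(x)$. An invariant uniformization gives a countable cover of $X$ such that, on each piece and within each $E$-class, the sets $K_m(x)$ have the finite intersection property for some fixed $m$. This is a countable conjunction of independence properties. Invariant separation then lets us recover a uniformization from such a cover one bit at a time.

Section \ref{examples} introduces the obstructions and gives a first use of the method: invariant decompositions into sets with compact sections can be effectivized (Theorem \ref{decomposition}). In Section \ref{general} we effectivize invariant uniformization (Theorem \ref{effective}) and compute its complexity (Corollary \ref{complexity}). Section \ref{applications} has applications to gluing uniformizations and to cocycles. In Section \ref{dichotomies} we show that $(E,P)$ fails to be uniformizable exactly when it contains the problem of invariantly choosing a sequence eventually different from a given element of some product $\prod_n k(n)$ of finite sets (Theorem \ref{dichotomy}). We finish by showing that the least size of a basis of obstructions is $\mathfrak d$ (Theorem \ref{basis}).

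The fusion in Section \ref{dichotomies} is in the style of Harrington, Kechris, and Louveau \cite{HKL}, and it also yields a second, longer proof of Theorem \ref{effective}. Eventually different sequences, the kind of morphism we use to compare problems, and sensitivity to the growth rate of $k$ are all familiar from the theory of cardinal invariants \cite{Bl,GS}.

\subsection{Conventions and Notation}

We write $\baire$ for Baire space, regard $2^\omega$ as a subset of $\baire$, and write $N_t$ for the basic clopen set of extensions of a finite string $t$.

An \textbf{instance} is a pair $(E,P)$ where $E$ is an analytic equivalence relation on a Borel subset $X$ of a Polish space, $Y$ is Polish, and $P\subseteq X\times Y$ is a Borel set with nonempty $\sigma$-compact sections which is \textbf{invariant}: $P_x=P_{x'}$ whenever $xEx'$. A function on $X$ is invariant if it is constant on $E$-classes. A \textbf{solution} is an invariant Borel function $f:X\to Y$ with $f(x)\in P_x$ for all $x$. The instance is \textbf{effective} if $X\subseteq\baire$ is $\Delta^1_1$, $Y=2^\omega$, $E$ is $\Sigma^1_1$, and $P$ is $\Delta^1_1$. All effective statements below relativize.

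Let $\PP_r$ be the set of nonempty $\Sigma^1_1$ subsets of $\baire^r$, ordered by inclusion. These \textbf{conditions} form a basis for the Gandy--Harrington topology. This topology is Baire and refines the usual one, and projections onto sets of coordinates are continuous and open. For a condition $A$ and a Borel set $B$, we write $A\Vdash B$ when $A\sm B$ is meager in this topology, i.e.~when $A$ forces the generic point into $B$. We use the following standard facts; see \cite{HKL,Gao,Mo}.

\begin{enumerate}
\item[(F1)] If a condition is covered by countably many Borel sets, then some stronger condition forces one of them. If $Q$ is a condition, $\pr_1,\dots,\pr_n$ are projections, and $\pr_i(Q)\Vdash B_i$ for each $i$, then some $q\in Q$ has $\pr_i(q)\in B_i$ for all $i$. (Continuous open maps pull meager sets back to meager sets.)

\item[(F2)] There are dense, downward closed sets $\OO_0\supseteq\OO_1\supseteq\cdots$ in $\PP_2$ such that members of $\OO_n$ have diameter at most $2^{-n}$, and every decreasing sequence $Q_n\in\OO_n$, $n\geq n_0$, has nonempty intersection. (The Gandy--Harrington topology on $\{z:\omega_1^z=\omega_1^{CK}\}$ is Polish, and its $\Sigma^1_1$ subsets are clopen.)

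\item[(F3)] A $\Pi^1_1$ relation between reals and integers has a $\Pi^1_1$ uniformization, which is $\Delta^1_1$ if its domain is. In particular, consider a family of $\Delta^1_1$ sets whose set of indices is $\Pi^1_1$. Its union is $\Pi^1_1$, and if it covers a $\Delta^1_1$ set then so does a $\Delta^1_1$ sequence of its members. Likewise, a recursion which at each step picks a $\Delta^1_1$ set meeting a $\Pi^1_1$ requirement can be made to produce a $\Delta^1_1$ sequence.

\item[(F4)] If $E$ is a $\Sigma^1_1$ equivalence relation on a $\Delta^1_1$ set, then any two disjoint invariant $\Sigma^1_1$ sets are separated by an invariant $\Delta^1_1$ set.
\end{enumerate}

We also use two classical theorems. If $Q\subseteq X\times 2^\omega$ is Borel with compact sections, then each set $\{x: Q_x\cap N_t\neq\emptyset\}$ is Borel \cite[28.8]{Ke}. And, by a theorem of Saint Raymond, a Borel set with $\sigma$-compact sections is a countable union of Borel sets with compact sections \cite[35.45--35.46]{Ke}.

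\section{First examples}\label{examples}

We start with the instances that will turn out to be the canonical obstructions.

\begin{dfn}
A \textbf{rate} is a function $k:\omega\to\omega$ with all values at least $2$. Let $X_k=\prod_n k(n)$. For $x,y\in X_k$, write $x=^*y$ if $x(n)=y(n)$ for all but finitely many $n$, and write $x\ed y$ if $x(n)\neq y(n)$ for all but finitely many $n$. Then $\DD_k$ is the instance $(=^*,\ed)$ on $X=Y=X_k$.

For a finite set $I\subseteq\omega$, say that $B\subseteq\prod_{n\in I}k(n)$ is \textbf{catching} if for every $z\in X_k$ there are $b\in B$ and $n\in I$ with $b(n)=z(n)$.
\end{dfn}

Taking the intervals to be singletons, the next lemma shows that $\DD_k$ has no solution. The general form is needed in Section \ref{dichotomies}.

\begin{lem}\label{catching}
Let $I_0,I_1,\dots$ partition $\omega$ into finite intervals, let $B_j\subseteq\prod_{n\in I_j}k(n)$ be catching, and let $Z=\prod_j B_j\subseteq X_k$. There is no Baire measurable, $=^*$-invariant function $f:Z\to X_k$ with $x\ed f(x)$ for all $x\in Z$.
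\end{lem}
\begin{proof}
By the topological zero-one law, such an $f$ takes a constant value $z$ on a comeager subset of $Z$. Since every $B_j$ is catching, the elements of $Z$ which agree with $z$ infinitely often form a dense $G_\delta$ subset of $Z$. Any $x$ in both sets violates $x\ed f(x)$.
\end{proof}

When $k$ is constantly $2$, a solution of $\DD_k$ amounts to a Borel selector for $E_0$, and this can be refuted by measure as well as by category. Faster rates behave differently.

\begin{prop}\label{measure}
Suppose $\sum_n 1/k(n)<\infty$. For every Borel probability measure $\mu$ on $X_k$ there is a single $y$ such that $x\ed y$ for $\mu$-almost every $x$.
\end{prop}
\begin{proof}
Choose $y(n)$ with $\mu\{x:x(n)=y(n)\}\leq 1/k(n)$ and apply the Borel--Cantelli lemma.
\end{proof}

Our first use of effectivization concerns the invariant form of Saint Raymond's theorem.

\begin{dfn}
Let $X\subseteq \baire$ be $\Delta^1_1$. A \textbf{presentation} is a $\Delta^1_1$ set $C\subseteq X\times 2^{<\omega}$. It presents the set $K^C\subseteq X\times 2^\omega$ with compact sections
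\[K^C(x)=2^\omega\sm\bigcup\{N_t:(x,t)\in C\}.\]
It is invariant if $C_x=C_{x'}$ whenever $xEx'$.
\end{dfn}

By compactness, the assertion that $N_t$ is disjoint from a given finite combination of unions and intersections of presented sets $K^{C_i}(x_i)$ is $\Delta^1_1$ in $t$ and the $x_i$. The next proof does not use that the sections of $P$ are nonempty.

\begin{thm}\label{decomposition}
Let $(E,P)$ be an effective instance. If $P$ is a countable union of invariant Borel sets with compact sections, then $P=\bigcup_m K^{C_m}$ for a $\Delta^1_1$ sequence of invariant presentations $C_m$.
\end{thm}
\begin{proof}
Let
\[P^*=P\sm\bigcup\{K^C: C\mbox{ is an invariant presentation and }K^C\subseteq P\}.\]
By (F3), $P^*$ is $\Sigma^1_1$ and it is enough to show that it is empty. Suppose not. Then some condition $A\subseteq P^*$ forces an invariant Borel set $Q\subseteq P$ with compact sections. Define $\Sigma^1_1$ sets
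\[S_t=\{x:(\exists (x',y')\in A)\; xEx'\mbox{ and }y'\in N_t\},\]
\[\overline A=\{(x,y)\in X\times 2^\omega:(\forall n)\; x\in S_{y\res n}\}.\]
Each $S_t$ is invariant, and $A\subseteq\overline A$.

We claim that $\overline A\subseteq P$. Otherwise $\overline A\sm P$ is a condition disjoint from $Q$. It is covered by the Borel sets
\[V_t=\{(x,y):y\in N_t\mbox{ and }N_t\cap Q_x=\emptyset\},\]
so some condition $A'\subseteq\overline A\sm P$ forces some $V_t$. Since $A'$ meets $V_t$ and lies in $\overline A$, the $\Sigma^1_1$ set
\[\{(x,y,x',y')\in A'\times A: xEx'\mbox{ and }y'\in N_t\}\]
is nonempty. By (F1), it has an element with $(x,y)\in V_t$ and $(x',y')\in Q$. But then $y'\in N_t\cap Q_{x'}=N_t\cap Q_x=\emptyset$. This proves the claim.

So for each $(x,y)\in(X\times 2^\omega)\sm P$ there is an initial segment $t$ of $y$ with $x\notin S_t$. By (F3) we can choose $t=\tau(x,y)$ with $\tau$ a $\Delta^1_1$ function. The $E$-saturation of $\{x:(\exists y)\,\tau(x,y)=t\}$ is $\Sigma^1_1$ and disjoint from $S_t$. By (F4) and (F3), there is a $\Delta^1_1$ sequence of invariant sets $C^t$ containing these saturations, with $C^t\cap S_t=\emptyset$. Now $C=\{(x,t):x\in C^t\}$ is an invariant presentation with $A\subseteq \overline A\subseteq K^C\subseteq P$. This contradicts $A\subseteq P^*$.
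\end{proof}

Taking $E$ to be equality gives the effective version of Saint Raymond's theorem, which is due to Louveau \cite{Lo}.

\begin{cor}\label{saintraymond}
If $P\subseteq X\times 2^\omega$ is $\Delta^1_1$ with $\sigma$-compact sections, then there is a $\Delta^1_1$ sequence of presentations of sets $K_0\subseteq K_1\subseteq\cdots$ with $P=\bigcup_m K_m$.
\end{cor}
\begin{proof}
Apply Saint Raymond's theorem and Theorem \ref{decomposition} with $E$ equality, and then take finite unions. The union of $K^{C_0},\dots,K^{C_m}$ is presented by $\{(x,t):(\forall i\leq m)\,N_t\cap K^{C_i}(x)=\emptyset\}$.
\end{proof}

An invariant decomposition yields a solution: take the leftmost point of the first nonempty piece. The converse fails. If we add one isolated point to $Y$ and to every section of $\DD_k$, the new instance has a constant solution but no invariant decomposition. So uniformization needs a separate argument.

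\section{General results}\label{general}

Fix an effective instance $(E,P)$ and sets $K_m$ as in Corollary \ref{saintraymond}. The $K_m$ need not be invariant. For an invariant $\Delta^1_1$ function $f:X\to 2^\omega$, let $U_f=\{x:f(x)\in P_x\}$. This is an invariant $\Delta^1_1$ set. Put
\[\Omega=X\sm\bigcup\{U_f: f:X\to2^\omega\mbox{ is invariant and }\Delta^1_1\}.\]
Since $E$ is $\Sigma^1_1$, invariance of $f$ is a $\Pi^1_1$ property of its index. So $\Omega$ is $\Sigma^1_1$.

\begin{lem}\label{empty}
If $\Omega=\emptyset$, then $(E,P)$ has a $\Delta^1_1$ solution.
\end{lem}
\begin{proof}
By (F3), there is a $\Delta^1_1$ sequence of invariant functions $f_n$ with $X=\bigcup_n U_{f_n}$. Let $f(x)=f_n(x)$ for the least $n$ with $x\in U_{f_n}$. This $n$ depends only on the class of $x$, so $f$ is a solution.
\end{proof}

We now isolate the property that we will transfer from Borel sets to conditions. We define it for tuples because the dichotomy will need this.

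\begin{dfn}
A \textbf{configuration} on a nonempty finite set $L$ is a function $\gamma:L\to X$ whose values all lie in one $E$-class. We let
\[K_m(\gamma)=\bigcup_{s\in L}K_m(\gamma(s)).\]
A set $\Gamma$ of configurations on $L$ is \textbf{$m$-centered} if
\[K_m(\gamma^1)\cap\dots\cap K_m(\gamma^r)\neq\emptyset\]
whenever $r\geq1$ and $\gamma^1,\dots,\gamma^r\in\Gamma$ all lie in the same class. We view subsets of $X$ as sets of configurations on a singleton.
\end{dfn}

The next lemma is Thornton's observation, applied to each $r$ separately.

\begin{lem}\label{transfer}
Suppose $A\subseteq X$ is a condition, $B\subseteq X$ is Borel and $m$-centered, and $A\Vdash B$. Then $A$ is $m$-centered.
\end{lem}
\begin{proof}
Otherwise, for some $r$, the set of $(x_1,\dots,x_r)\in A^r$ such that the $x_i$ are equivalent and $\bigcap_i K_m(x_i)=\emptyset$ is a condition in $\PP_r$. Each of its coordinate projections lies in $A$, and so forces $B$. By (F1) the condition meets $B^r$, which is impossible because $B$ is $m$-centered.
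\end{proof}

In a given class, a centered set determines a nonempty compact subset of the section of $P$. That subset need not depend on the class in a Borel way, so we cannot just take its leftmost point. We use separation instead.

\begin{lem}\label{selection}
If $\Gamma$ is an $m$-centered $\Sigma^1_1$ set of configurations, then no $\gamma\in\Gamma$ has a value in $\Omega$.
\end{lem}
\begin{proof}
For $t\in2^{<\omega}$, let $S_t$ be the set of $x\in X$ for which there are $r\geq 1$ and $\gamma^1,\dots,\gamma^r\in\Gamma$, all in the class of $x$, with
\[N_t\cap K_m(\gamma^1)\cap\dots\cap K_m(\gamma^r)=\emptyset.\]
These sets are invariant and $\Sigma^1_1$, uniformly in $t$. We have $S_\emptyset=\emptyset$ because $\Gamma$ is $m$-centered. By pooling witnesses, $S_{t\fr0}\cap S_{t\fr1}\subseteq S_t$.

We build a $\Delta^1_1$ sequence of invariant sets $B_t$ such that $B_\emptyset=X$, each $B_t$ is the disjoint union of $B_{t\fr0}$ and $B_{t\fr1}$, and $B_t\cap S_t=\emptyset$. Given $B_t$, the invariant $\Sigma^1_1$ sets $B_t\cap S_{t\fr0}$ and $B_t\cap S_{t\fr1}$ are disjoint. By (F4), there is an invariant $\Delta^1_1$ set $D$ which contains the second and misses the first. Put $B_{t\fr0}=B_t\cap D$ and $B_{t\fr1}=B_t\sm D$. The requirements on $D$ are $\Pi^1_1$, so (F3) makes the whole sequence $\Delta^1_1$.

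Let $f(x)$ be the unique $y\in 2^\omega$ with $x\in B_{y\res n}$ for all $n$. Then $f$ is invariant and $\Delta^1_1$. Suppose $x$ is a value of some $\gamma\in\Gamma$. For each $n$ we have $x\notin S_{f(x)\res n}$, so $N_{f(x)\res n}$ meets $K_m(\gamma)$. As $K_m(\gamma)$ is closed and $P$ is invariant, $f(x)\in K_m(\gamma)\subseteq P_x$. Thus $x\in U_f$.
\end{proof}

\begin{thm}\label{effective}
If an effective instance has a solution, then it has a $\Delta^1_1$ solution.
\end{thm}
\begin{proof}
Let $g$ be a solution. The Borel sets
\[B_m=\{x:g(x)\in K_m(x)\}\]
cover $X$. Each $B_m$ is $m$-centered, since $g$ is constant on classes. Suppose $\Omega$ is nonempty. Then some condition $A\subseteq\Omega$ forces some $B_m$. By Lemma \ref{transfer}, $A$ is $m$-centered, so by Lemma \ref{selection} it is disjoint from $\Omega$. This is absurd. Hence $\Omega=\emptyset$, and Lemma \ref{empty} applies.
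\end{proof}

\begin{cor}\label{complexity}
The set of Borel instances on $X=\baire$ and $Y=2^\omega$ which have a solution is $\Pi^1_1$-complete in the codes.
\end{cor}
\begin{proof}
By Corollary \ref{saintraymond} and Theorem \ref{effective}, a real $c$ codes such an instance exactly when the following hold: $c$ is a pair of Borel codes for an equivalence relation $E$ and an invariant set $P$; some $\Delta^1_1(c)$ sequence of presentations gives sets with union $P$; and there is a $\Delta^1_1(c)$ solution. Quantifying over $\Delta^1_1(c)$ objects amounts to quantifying over a $\Pi^1_1(c)$ set of integers, so each clause is $\Pi^1_1$.

For hardness, identify $\baire$ with $\baire\times2^\omega$, and let $(a,x)E(a',x')$ when $a=a'$ and $x=^*x'$. Given a tree $T$ on $\omega$, let the section over $(a,x)$ be $\{y:x\ed y\}$ if $a\in[T]$, and $2^\omega$ otherwise. By Lemma \ref{catching}, this instance has a solution if and only if $T$ is well-founded.
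\end{proof}

\subsection{Changing the spaces}\label{spaces}

Any instance $(E,P)$ can be replaced by one which is effective relative to some real. First, $X$ is the image of a closed subset of $\baire$ under a continuous bijection \cite[13.7]{Ke}, and we can pull $E$ and $P$ back along this map. Second, regard $Y$ as a subspace of the Hilbert cube. Fix a continuous surjection $q$ from $2^\omega$ onto the cube and a Borel right inverse $r$ of $q$. The sets $P'_x=q^{-1}(P_x)$ are nonempty and $\sigma$-compact. If $f'$ solves $(E,P')$, then $q\circ f'$ solves $(E,P)$. If $f$ solves $(E,P)$, then $r\circ f$ solves $(E,P')$. In particular, the upper bound in Corollary \ref{complexity} holds, in boldface form, for all Polish $X$ and $Y$.

\section{Applications}\label{applications}

Effectivization lets us glue together uncountably many solutions, with no assumption on how they depend on the parameter.

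\begin{thm}\label{gluing}
Let $(E,P)$ be an instance and $p:X\to\baire$ an invariant Borel function. If the restriction of $(E,P)$ to each fiber of $p$ has a solution, then $(E,P)$ has a solution.
\end{thm}
\begin{proof}
By Section \ref{spaces} and relativization, we may assume that the instance is effective and $p$ is $\Delta^1_1$. The restriction to $p^{-1}(a)$ is effective relative to $a$, so it has a $\Delta^1_1(a)$ solution by Theorem \ref{effective}. The relation ``$n$ is an index of a $\Delta^1_1(a)$ solution on $p^{-1}(a)$'' is $\Pi^1_1$ in $(a,n)$. By (F3), we can choose $n$ as a $\Delta^1_1$ function of $a$. The union of the chosen solutions is a solution.
\end{proof}

When the fibers are the $E$-classes, this is the theorem from \cite{KW} that every instance with $E$ smooth has a solution.

Cosets give a natural source of instances. Let $H$ be a $\sigma$-compact subgroup of a Polish group $G$, for example $\ell^1$ or $\ell^\infty$ inside $\mathbb R^\omega$. Suppose $h:\baire\to G$ is Borel and
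\[c_h(x,x'):=h(x)^{-1}h(x')\in H\]
whenever $xEx'$. The cocycle $c_h$ is a coboundary in $G$ by definition. It is a \textbf{coboundary in $H$} if $c_h=c_b$ on $E$ for some Borel $b:\baire\to H$.

\begin{cor}
For fixed $G$ and $H$, the set of such Borel pairs $(E,h)$ for which $c_h$ is a coboundary in $H$ is $\mathbf\Pi^1_1$ in the codes.
\end{cor}
\begin{proof}
The sets $P_x=h(x)H$ define an instance. We have $c_h=c_b$ on $E$ exactly when $x\mapsto h(x)b(x)^{-1}$ is invariant. So $c_h$ is a coboundary in $H$ if and only if this instance has a solution. By Section \ref{spaces} and Theorem \ref{effective}, we need only look for solutions which are $\Delta^1_1$ in the codes and one fixed real.
\end{proof}

\section{Dichotomies and bases}\label{dichotomies}

We can now show that the instances $\DD_k$ account for every failure of invariant uniformization.

\begin{thm}\label{dichotomy}
For every instance $(E,P)$, exactly one of the following holds:
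\begin{enumerate}
\item $(E,P)$ has a solution.
\item There are a rate $k$, a continuous injection $\pi:X_k\to X$, and a Borel map $\rho:Y\to X_k$ such that, for all $x,x'\in X_k$ and $y\in Y$,
\[x=^*x'\iff \pi(x)\,E\,\pi(x'),\qquad\qquad y\in P_{\pi(x)}\implies x\ed\rho(y).\]
\end{enumerate}
If $Y=2^\omega$, then $\rho$ can be taken to be continuous.
\end{thm}
\begin{proof}
If both held and $f$ were a solution, then $\rho\circ f\circ\pi$ would solve $\DD_k$, contrary to Lemma \ref{catching}.

Suppose there is no solution. By Section \ref{spaces} and relativization we may assume that the instance is effective. (To return to the original spaces, compose $\pi$ with the continuous bijection and $\rho$ with $r$.) Define $K_m$ and $\Omega$ as in Section \ref{general}. By Lemma \ref{empty}, $\Omega\neq\emptyset$. We first construct maps which satisfy $(2)$ except that $\pi$ is only a continuous homomorphism.

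We recursively choose integers $k(n)\geq2$, continuous maps $\rho_n:2^\omega\to k(n)$, and sets $\Gamma_n$ of configurations on $L_n=\prod_{i<n}k(i)$. For $s,s'\in L_n$, write
\[\Gamma_n[s,s']=\{(\gamma(s),\gamma(s')):\gamma\in\Gamma_n\}.\]
The requirements are:
\begin{enumerate}
\item[(a)] $\Gamma_n$ is nonempty and $\Sigma^1_1$, and its members take values in $\Omega$.
\item[(b)] $\Gamma_n[s,s']\in\OO_n$ for all $s,s'\in L_n$, with $\OO_n$ as in (F2).
\item[(c)] If $\gamma\in\Gamma_{n+1}$ and $i<k(n)$, then the configuration $\gamma_i(s)=\gamma(s\fr i)$ belongs to $\Gamma_n$, and $K_n(\gamma_i)\cap\rho_n^{-1}(i)=\emptyset$.
\end{enumerate}
Any set satisfying (a) can be shrunk to satisfy (b) as well, by treating the pairs $(s,s')$ one at a time, because $\OO_n$ is dense and downward closed. Shrinking $\Gamma_{n+1}$ preserves (c). In particular we get $\Gamma_0$ by shrinking $\Omega$.

Suppose we have $\Gamma_n$. By (a) and Lemma \ref{selection}, it is not $n$-centered. So there are $k(n)$ and configurations $\gamma^i\in\Gamma_n$ for $i<k(n)$, all in one class, with $\bigcap_iK_n(\gamma^i)=\emptyset$. Allowing repetitions, we may assume $k(n)\geq 2$. By compactness, there is $\ell$ such that for each $t\in2^\ell$ the set $N_t$ misses one of the sets $K_n(\gamma^i)$. Let $\rho_n(y)$ be the least such $i$ for $t=y\res\ell$. The configurations on $L_{n+1}$ which satisfy the conclusion of (c) form a $\Sigma^1_1$ set, and their values lie in $\Omega$. This set is nonempty, since it contains $s\fr i\mapsto\gamma^i(s)$. Shrink it to get $\Gamma_{n+1}$.

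If $x,x'\in X_k$ agree from $n_0$ on, then by (c) the sets $\Gamma_n[x\res n,x'\res n]$ decrease for $n\geq n_0$. By (b) and (F2), their intersection is a single point. For $x=x'$ this point lies on the diagonal, and we call it $(\pi(x),\pi(x))$. The bound on diameters shows that $\pi$ is continuous, and that for general $x=^*x'$ the point is $(\pi(x),\pi(x'))$. Each $\Gamma_n[s,s']$ is a subset of $E$, so $\pi(x)E\pi(x')$.

Define $\rho(y)(n)=\rho_n(y)$. For every $x$ and $n$, the point $\pi(x)$ is equal to $\gamma(x\res(n+1))$ for some $\gamma\in\Gamma_{n+1}$. So (c) gives
\[K_n(\pi(x))\cap\rho_n^{-1}(x(n))=\emptyset.\]
If $y\in P_{\pi(x)}$, then $y\in K_n(\pi(x))$ for all large $n$, and therefore $x\ed\rho(y)$.

It remains to turn $\pi$ into an embedding, which we do by the usual Mycielski argument. Let $F$ be the analytic equivalence relation on $X_k$ given by $xFx'\iff\pi(x)E\pi(x')$. Given $x$, pick $y\in P_{\pi(x)}$. Every $x'$ in the $F$-class of $x$ satisfies $x'\ed\rho(y)$, so this class is meager. By the Kuratowski--Ulam theorem, $F$ is meager. In particular the closed set $\{(x,x'):\pi(x)=\pi(x')\}$ is nowhere dense. Fix dense open sets $O_0\supseteq O_1\supseteq\cdots$ in $X_k^2$ such that $O_0$ misses this closed set and $\bigcap_jO_j$ misses $F$.

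Recursively choose $0=a_0<a_1<\cdots$ and, for $i<k(a_j)$, strings $u_{j,i}\in\prod_{a_j\leq n<a_{j+1}}k(n)$ with first entry $i$, so that
\[N_{s\fr u_{j,i}}\times N_{s'\fr u_{j,i'}}\subseteq O_j\qquad\mbox{for all }i\neq i'\mbox{ and }s,s'\in L_{a_j}.\]
At stage $j$ there are finitely many requirements. Each is met by lengthening two of the strings, and at the end we pad the strings to a common length. Let $l(j)=k(a_j)$, and define $\theta:X_l\to X_k$ by
\[\theta(x)=u_{0,x(0)}\fr u_{1,x(1)}\fr\cdots.\]
This map is continuous and preserves $=^*$, and $(\theta(x),\theta(x'))\in O_j$ whenever $x(j)\neq x'(j)$. So $\pi\circ\theta$ is injective and reduces $=^*$ to $E$. Since $\theta(x)(a_j)=x(j)$, the rate $l$, the map $\pi\circ\theta$, and the map $\rho'(y)(j)=\rho(y)(a_j)$ witness $(2)$.
\end{proof}

\begin{cor}
For any instance $(E,P)$, the following are equivalent:
\begin{enumerate}
\item $(E,P)$ has a solution.
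\item The restriction of $(E,P)$ to each compact subset of $X$ on which $E$ is hyperfinite has a solution.
\item $P$ has an invariant uniformization $f$ such that $f\circ\pi$ is Baire measurable for every continuous map $\pi$ from a compact metrizable space to $X$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly $(1)$ implies the others. If $(1)$ fails, take $\pi$ and $\rho$ from Theorem \ref{dichotomy}. The range of $\pi$ is compact and $E$ is hyperfinite on it. For $f$ as in $(2)$ or $(3)$, the map $\rho\circ f\circ\pi$ contradicts Lemma \ref{catching}.
\end{proof}

Measure cannot play the role of category here. By Proposition \ref{measure}, an instance with no solution can still have a solution on an invariant conull set for every Borel probability measure.

Miller's theorem needs only one obstruction, while Theorem \ref{dichotomy} uses one for each rate. We show that this cannot be avoided, even under a very permissive way of comparing instances.

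\begin{dfn}
Let $(E,P)$ be an instance on $X,Y$ and $(E',P')$ an instance on $X',Y'$. Write $(E,P)\preceq(E',P')$ if there are a Borel homomorphism $\pi$ from $E$ to $E'$ and a Borel map $\rho:X\times Y'\to Y$, invariant in its first argument, such that
\[y\in P'_{\pi(x)}\implies\rho(x,y)\in P_x.\]
A \textbf{basis} is a set of instances without solutions such that every instance without a solution lies $\preceq$-above one of them.
\end{dfn}

The relation $\preceq$ is transitive. If $f$ solves $(E',P')$, then $x\mapsto\rho(x,f(\pi(x)))$ solves $(E,P)$. Theorem \ref{dichotomy} shows that the instances $\DD_k$ form a basis.

\begin{lem}\label{monotone}
If $k(n)\leq l(n)$ for all but finitely many $n$, then $\DD_l\preceq\DD_k$.
\end{lem}
\begin{proof}
Let $\pi(x)(n)=\min(x(n),k(n)-1)$ and $\rho(x,y)(n)=\min(y(n),l(n)-1)$. For large $n$, if $\rho(x,y)(n)=x(n)$ then $x(n)=y(n)<k(n)$, so $\pi(x)(n)=y(n)$. Hence $\pi(x)\ed y$ implies $x\ed\rho(x,y)$.
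\end{proof}

For a rate $k$, let $k^*(M)=\prod_{n<M^M}k(n)$.

\begin{lem}\label{strict}
If $l$ is a nondecreasing rate and $l(M)>k^*(M)$ for infinitely many $M$, then $\DD_k\not\preceq\DD_l$.
\end{lem}
\begin{proof}
Suppose $\pi:X_k\to X_l$ and $\rho$ witness $\DD_k\preceq\DD_l$. We will find a product $Z=\prod_jB_j\subseteq X_k$ of catching sets and a single $y\in X_l$ with $\pi(x)\ed y$ for all $x\in Z$. Then $x\mapsto\rho(x,y)$ contradicts Lemma \ref{catching}.

Fix dense open sets $G_j\subseteq X_k$ such that $\pi$ is continuous on $G=\bigcap_jG_j$. Say that a string $s$ \textbf{decides} $m$ if $\pi(x)(m)$ has the same value for all $x\in G\cap N_s$. Every string has an extension which decides $m$, and further extensions decide $m$ with the same value.

We choose $0=a_0<a_1<\cdots$, $0=M_0<M_1<\cdots$, catching sets $B_j\subseteq\prod_{a_j\leq n<a_{j+1}}k(n)$, and the initial segments $y\res M_j$. Let $Z_j=B_0\times\dots\times B_{j-1}$, viewed as a set of strings of length $a_j$. We maintain the following:
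\begin{enumerate}
\item[(i)] $|Z_j|<l(M_j)$.
\item[(ii)] Each $s\in Z_j$ decides each $m<M_j$, with a value other than $y(m)$.
\item[(iii)] $N_s\subseteq G_j$ for each $s\in Z_{j+1}$.
\end{enumerate}
The first two hold for $Z_0=\{\emptyset\}$. At stage $j$, let $c=|Z_j|$, and choose $M>M_j$ with
\[l(M)>k^*(M)\qquad\mbox{and}\qquad a_j+(c+1)^M\leq M^M.\]
Let $I=[a_j,M^M)$ and $W=\prod_{n\in I}k(n)$. By treating the pairs $(s,w)\in Z_j\times W$ one at a time, find $a_{j+1}$ and a single string $u$ on $[M^M,a_{j+1})$ such that every $s\fr w\fr u$ decides all $m<M$ and satisfies $N_{s\fr w\fr u}\subseteq G_j$.

Given $w\in W$ and $m\in[M_j,M)$, the $c$ strings $s\fr w\fr u$ decide $m$ with at most $c$ different values. Let $v_w(m)\leq c$ be a value that they all omit. For each function $v:[M_j,M)\to\{0,\dots,c\}$, let $W_v=\{w\in W:v_w=v\}$.

We claim that some $W_v$ is catching. If not, for each $v$ choose $z_v\in X_k$ which differs from every member of $W_v$ at every point of $I$. There are at most $(c+1)^M\leq|I|$ functions $v$, so we can assign them distinct points $n_v\in I$. Choose $w\in W$ with $w(n_v)=z_v(n_v)$ for all $v$. For $v=v_w$, this contradicts the choice of $z_v$.

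Fix $v$ with $W_v$ catching. Put $B_j=\{w\fr u:w\in W_v\}$ and $M_{j+1}=M$, and let $y(m)=v(m)$ for $M_j\leq m<M$. These are legal values for an element of $X_l$, since $c<l(M_j)\leq l(m)$. The set $B_j$ is catching, and (ii) and (iii) hold by construction. Elements of $Z_{j+1}$ are determined by their first $M^M$ entries, so $|Z_{j+1}|\leq k^*(M)<l(M)$, which gives (i).

By (iii), $Z\subseteq G$. So by (ii), $\pi(x)(m)\neq y(m)$ for all $x\in Z$ and all $m$, as required.
\end{proof}

Recall that $\mathfrak d$ is the least size of a family of functions in $\omega^\omega$ such that every function is eventually dominated by a member of the family.

\begin{thm}\label{basis}
The least size of a basis is $\mathfrak d$. In particular, there is no countable basis.
\end{thm}
\begin{proof}
By Theorem \ref{dichotomy} and Lemma \ref{monotone}, the instances $\DD_l$ form a basis as $l$ ranges over any dominating family of rates.

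Conversely, suppose $\mathcal B$ is a basis of size less than $\mathfrak d$. By Theorem \ref{dichotomy}, each $\mathcal I\in\mathcal B$ lies above $\DD_{k_{\mathcal I}}$ for some rate $k_{\mathcal I}$. The functions $k_{\mathcal I}^*$ do not form a dominating family, so some $l$ exceeds each of them infinitely often. By increasing $l$, we may assume it is a nondecreasing rate. Since $\DD_l$ has no solution, it lies above some $\mathcal I\in\mathcal B$. Then $\DD_{k_{\mathcal I}}\preceq\DD_l$, contrary to Lemma \ref{strict}.
\end{proof}

\end{document}
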